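\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}[subsection]{Conjecture}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\title[Complements via the minimal lc centre]{Complements on Log Canonical Fano Threefolds via the Minimal Lc Centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Xu's theorem that log canonical Fano pairs of dimension at most $3$ with hyperstandard coefficients have bounded complements. The complement is lifted from the minimal lc centre, so that no theory of complements on reducible surfaces is needed. The argument works in every dimension if a dlt model has an lc centre of dimension at most $1$.
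\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

This paper concerns complements on log Fano pairs whose singularities are only log canonical. Such varieties need not be of Fano type, and so Birkar's boundedness theorem \cite{Bir} does not cover them. The expected statement is the following.

\begin{conj}[{\cite[Conjecture 1.1]{Xu}}]\label{conj-main}
For every $d\in\N$ and every finite set $\mathfrak R\subset[0,1]\cap\Q$ there is $n=n(d,\mathfrak R)\in\N$ with the following property. If $(X,B)$ is a projective pair and
\begin{itemize}
\item $(X,B)$ is lc and $\dim X=d$,
\item the coefficients of $B$ lie in $\Phi(\mathfrak R)$, and
\item $-(K_X+B)$ is ample,
\end{itemize}
then $K_X+B$ admits an $n$-complement $K_X+B^+$ with $B^+\ge B$.
\end{conj}

Our purpose is to give a simpler proof of the theorem of Y.~Xu.

\begin{thm}[{\cite[Theorem 1.2]{Xu}}]\label{thm-main}
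Conjecture \ref{conj-main} is true for $d\le 3$.
\end{thm}

The proof in \cite{Xu} lifts a complement from the whole reduced boundary of a dlt model. This is a reducible surface. One must therefore choose compatible complements on its double curves, extend them to each kind of component, and glue them with bounded index by means of Fujino's admissible sections \cite{Fuj-slc}. Filipazzi, Moraga and Xu \cite{FMX} generalised the theorem to $\Q$-complemented lc threefolds. In the lc Fano case they follow the same plan, using an effective form of Koll\'ar's gluing theory.

We use instead the fact that a non-klt log Fano pair has a unique minimal lc centre $Z$. By Proposition \ref{prop-lift}, a candidate for a complement has to be effective and lc only over $Z$, and the rest of the reduced boundary can be ignored. Unless the dlt model is plt, $Z$ is a point or a smooth rational curve, and the main task is then to bound the Cartier index of $K_X+B$ at a general point of $Z$. One cyclic cover achieves this.

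\begin{thm}\label{thm-index}
For every finite set $\mathfrak R\subset[0,1]\cap\Q$ there is $q=q(\mathfrak R)\in\N$ with the following property. If
\begin{itemize}
\item $(X,B)$ is lc with $B\in\Phi(\mathfrak R)$, and
\item some lc centre of dimension at most $1$ on a dlt model of $(X,B)$ is mapped to a closed point $x\in X$,
\end{itemize}
then $q(K_X+B)$ is Cartier near $x$.
\end{thm}

Neither step depends on $\dim X$, and we obtain the next result on the way to Theorem \ref{thm-main}.

\begin{thm}\label{thm-low}
Conjecture \ref{conj-main} is true, with $n$ depending only on $\mathfrak R$, for pairs having a dlt model with an lc centre of dimension at most $1$.
\end{thm}

Like \cite{Xu}, we rely on Birkar's theorem, on the index theorem for normal log Calabi--Yau surfaces \cite{PS}, and on Koll\'ar's $\PP^1$-links \cite{Kol-src}. We use the Ambro--Fujino vanishing theorem in place of Kawamata--Viehweg vanishing, and the only canonical bundle formula we need is Kodaira's. We make no appeal to slc pairs or their index theorem, admissible sections, finiteness of B-representations, or the ACC theorems. No result of \cite{Xu} or \cite{FMX} is used.

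Several ideas are borrowed. Extension of sections from a minimal lc centre is the method of Ambro \cite{Amb} and Fujino \cite{Fuj-fund}. The rounding in Proposition \ref{prop-lift} is that of the plt extension theorem \cite[Proposition 3.7]{PS}, and it also appears in \cite[Section 6]{Xu}. Bounding a local index through the action of a covering group on residues goes back to Ishii \cite{Ish} and Fujino \cite{Fuj-ind}; the latter treats standard coefficients. Our variant takes a root only down to a fixed pluricanonical degree, which keeps a hyperstandard boundary effective on the cover. The hypothesis of Theorem \ref{thm-low} says that the coregularity is at most $1$; for indices and Fano type complements in this range see \cite{FMM,FFMP}. Index theorems in all dimensions appear in the recent preprints \cite{OAI,HLS}, which we do not use.

\section{\bf Preliminaries}

Varieties are quasi-projective over an algebraically closed field $k$ of characteristic zero. Results quoted from sources over $\mathbb C$ hold over $k$ by the Lefschetz principle. Divisors have rational coefficients, and $D\sim D'$ means that $D-D'$ is the divisor of a rational function. For singularities of pairs we follow \cite{Kol}.

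\subsection{Hyperstandard Sets}
Recall that $\Phi(\mathfrak R)=\{1-r/m\mid r\in\mathfrak R,\ m\in\N\}$. Throughout the paper we fix $p\in\N$ with $12\mid p$ and $p\mathfrak R\subset\Z$, and we work with the larger set
\[
\Phi_p=\Big\{1-\frac{j}{pm}\ \Big|\ j\in\{0,1,\dots,p\},\ m\in\N\Big\}\supset\Phi(\mathfrak R).
\]
We write $B\in\Phi_p$ if the coefficients of $B$ lie in $\Phi_p$. A number is called \emph{bounded} if it depends only on $p$.

Let $b=1-j/(pm)\in\Phi_p$ and $p\mid n$. Then $nb\in\frac1m\Z$ and $b\ge1-\frac1m$, so $\lceil nb\rceil\le nb+b$. Hence
\begin{equation}\label{eq-round}
\rddown{(n+1)b}\ge nb .
\end{equation}

\subsection{Dlt Models}
Every lc pair $(X,B)$ has a \emph{dlt model} \cite[Proposition 5]{Kol-src}. This is a projective birational morphism $f\colon Y\to X$ such that $(Y,B_Y)$ is dlt, where $K_Y+B_Y=f^*(K_X+B)$, and all exceptional divisors have coefficient $1$ in $B_Y$. In particular $B\in\Phi_p$ implies $B_Y\in\Phi_p$.

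The lc centres of a dlt pair are called its \emph{strata}; the variety itself is not counted. A stratum $V$ lies \emph{over} $Z\subset X$ if $f(V)=Z$. The lc centres of $(X,B)$ are exactly the images of the strata.

\subsection{Pluricanonical Forms}
An \emph{$n$-form} on a normal variety $X$ will mean a non-zero rational section $\omega$ of the $n$-th power of the canonical sheaf. Put
\[
\Theta_X(\omega)=-\tfrac1n\divi_X(\omega),\qquad\text{so that}\qquad n\big(K_X+\Theta_X(\omega)\big)\sim0 .
\]
If $X'\to X$ is a proper, generically finite, surjective morphism of normal varieties, then $\Theta_{X'}(\omega)$ is the crepant pullback of $\Theta_X(\omega)$. The divisor $n(K_X+B)$ is Cartier near $x$ if and only if $B=\Theta_X(\omega)$ near $x$ for some $n$-form $\omega$.

\subsection{Complements}
Let $(X,B)$ be a projective lc pair. From now on, an \emph{$n$-complement} of $K_X+B$ is a divisor $K_X+B^+$ such that
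\[
B^+\ge B,\qquad (X,B^+)\text{ is lc},\qquad n(K_X+B^+)\sim0 .
\]
Since $nB^+$ is integral, the usual condition $nB^+\ge n\rddown B+\rddown{(n+1)\{B\}}$ follows. So these are exactly the complements asked for in Conjecture \ref{conj-main}. An $n$-complement is an $mn$-complement for all $m\in\N$, and we freely replace $n$ by bounded multiples.

\subsection{Fano Varieties}
A projective pair $(X,B)$ is \emph{log Fano} if it is lc and $-(K_X+B)$ is ample. A projective variety $X$ is of \emph{Fano type} if there is a big boundary $\Gamma$ with $(X,\Gamma)$ klt and $K_X+\Gamma\sim_\Q0$. Equivalently, $X$ underlies a klt log Fano pair.

\begin{thm}[{\cite[Theorem 1.7]{Bir}}]\label{thm-birkar}
Let $(X,B)$ be a projective lc pair such that $B\in\Phi_p$, $X$ is of Fano type, and $-(K_X+B)$ is nef. Then $K_X+B$ has an $n$-complement, where $n$ depends only on $p$ and $\dim X$.
\end{thm}

\begin{thm}[{\cite[Corollary 1.11]{PS}}]\label{thm-cy}
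There is a bounded $n$ such that $n(K_W+B_W)\sim0$ for every projective klt surface $(W,B_W)$ with $B_W\in\Phi_p$ and $K_W+B_W\sim_\Q0$.
\end{thm}

\subsection{Vanishing and the Minimal Lc Centre}
We use the Ambro--Fujino theorem and one of its standard consequences.

\begin{thm}[{\cite[Theorem 6.3]{Fuj-fund}}]\label{thm-van}
Let $\varphi\colon U\to X$ be a surjective morphism of projective varieties with $U$ smooth, and let $\Gamma$ be a boundary on $U$ with simple normal crossing (snc) support. Let $N$ be a Cartier divisor with $N-(K_U+\Gamma)\sim_\Q\varphi^*A$, where $A$ is ample. Then
\begin{enumerate}
\item the support of a non-zero coherent subsheaf of $R^1\varphi_*\OO_U(N)$ is $X$ or contains the image of an lc centre of $(U,\Gamma)$, and
\item $H^1(X,\varphi_*\OO_U(N))=0$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 6.6]{Amb}, \cite[Theorem 9.1]{Fuj-fund}}]\label{thm-min}
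A log Fano pair which is not klt has an lc centre $Z$ that is contained in all of its lc centres. This \emph{minimal lc centre} is normal.
\end{thm}

\section{\bf Adjunction and Residues}

This section recalls the known adjunction results that we need.

\subsection{Adjunction to Strata}\label{ss-adj}
Let $V$ be a stratum of a dlt pair $(Y,B_Y)$. Then $V$ is normal, and repeated divisorial adjunction gives a dlt pair $(V,B_V)$ with $K_V+B_V\sim_\Q(K_Y+B_Y)|_V$. Its strata are the strata of $(Y,B_Y)$ properly contained in $V$ \cite[Theorems 4.16 and 4.19]{Kol}. In particular $(V,B_V)$ is klt if $V$ is minimal. We use three further facts.

(1) If $B_Y\in\Phi_p$, then $B_V\in\Phi_p$. This is \cite[Lemma 3.8(iv) and Proposition 3.9]{PS}, applied at each step of the adjunction. At a codimension two point where the pair is not plt, the different has coefficient $1$.

(2) Let $R\ge0$ be $\Q$-Cartier with $V\not\subset\Supp R$. If $(V,B_V+R|_V)$ is lc, then $(Y,B_Y+R)$ is lc near $V$. This is inversion of adjunction \cite{Kaw}, again applied at each step.

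(3) Let $\omega$ be an $n$-form with $n$ even, and suppose that $\Theta_Y(\omega)=B_Y$ near the generic point of $V$. Then the iterated Poincar\'e residue $\Res_V\omega$ is an $n$-form on $V$, or a non-zero constant if $V$ is a point. It does not depend on the order in which the residues are taken, and
\begin{equation}\label{eq-res}
\Theta_V(\Res_V\omega)=B_V+\big(\Theta_Y(\omega)-B_Y\big)|_V .
\end{equation}
Indeed, for sufficiently divisible $N$ the residue map is an isomorphism from $\OO_Y(N(K_Y+B_Y))|_V$ to $\OO_V(N(K_V+B_V))$ \cite[Definition 13]{Kol-src}, and we apply it to $\omega^{N/n}$.

\subsection{Comparison of Strata}
The following consequences of $\PP^1$-linking are due to Koll\'ar. They contain no boundedness assertion.

\begin{thm}[{\cite[Theorem 10 and Proposition 14]{Kol-src}}]\label{thm-link}
Let $(Y,B_Y)$ be dlt, and let $f\colon Y\to X$ be a projective birational morphism to a normal variety such that $K_Y+B_Y\sim_\Q0$ over $X$. Let $V$ and $V'$ be strata.
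\begin{enumerate}
\item If $f(V')\subset f(V)$, then $V$ contains a stratum over $f(V')$.
\item Suppose that $B_Y=\Theta_Y(\omega)$ for an $n$-form $\omega$ with $n$ even. If $V$ and $V'$ are minimal and $f(V)=f(V')$, then there is a birational map $\phi\colon V\dashrightarrow V'$ with $\phi^*\Res_{V'}\omega=\Res_V\omega$.
\end{enumerate}
\end{thm}

\subsection{Adjunction for Elliptic Surfaces}
Let $(W,B_W)$ be a projective klt surface and $g\colon W\to C$ a contraction onto a curve. Suppose that the general fibre has genus one and that $K_W+B_W\sim_\Q0$ over $C$. For $z\in C$ let $t_z$ be the lc threshold of $g^*z$ with respect to $(W,B_W)$, and put $B_C=\sum_z(1-t_z)z$. Kodaira's formula reads
\begin{equation}\label{eq-kodaira}
12(K_W+B_W)\sim g^*\big(12(K_C+B_C)+J\big),
\end{equation}
where the integral divisor $J\ge0$ is the divisor of poles of the $j$-invariant. See \cite[Section 8.2]{Kol-cbf} for a smooth relatively minimal surface without boundary. The general case follows by passing to that model. There the crepant transform of $B_W$ is vertical and numerically trivial over $C$, so it is the pullback of a divisor $G$ on $C$, and its effect is to add $G$ to $B_C$.

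\section{\bf The Index at an Lc Centre}

We prove Theorem \ref{thm-index} in the following explicit form. For the rest of the paper put $q=p\cdot(2p)!$.

\begin{prop}\label{prop-index}
Let $(X,B)$ be lc with $B\in\Phi_p$, and let $f\colon(Y,B_Y)\to X$ be a dlt model. If a stratum of dimension at most $1$ lies over a closed point $x$, then $q(K_X+B)$ is Cartier near $x$.
\end{prop}

\begin{proof}
Let $r\in\N$ be minimal such that $rp(K_X+B)$ is Cartier near $x$. We must show that $r$ divides $(2p)!$. After shrinking $X$, we may assume that $X$ is affine and that $B=\Theta_X(\Omega)$ for an $rp$-form $\Omega$.

\medskip
\emph{Step 1: the cover.} Write $\Omega=u\,\omega_0^r$, with $\omega_0$ a $p$-form and $u\in k(X)$. By minimality of $r$, the function $u$ is not an $l$-th power for any prime $l\mid r$. So $k(X)(u^{1/r})$ is a cyclic extension of degree $r$. Let $X'$ and $Y'$ be the normalisations of $X$ and $Y$ in it, and let $\sigma$ generate the Galois group. The $p$-form $\omega=u^{1/r}\omega_0$ on $X'$ satisfies
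\[
\omega^r=\Omega,\qquad \sigma^*\omega=\zeta\omega ,
\]
where $\zeta$ is a primitive $r$-th root of unity.

There is only one point $x'\in X'$ above $x$. Indeed, $\sigma$ permutes the points above $x$ transitively. If there were several, some nowhere zero function on this finite set would be an eigenvector of $\sigma^*$ with eigenvalue $\zeta^i$, where $0<i<r$. Lift it to an eigenfunction $v\in\OO(X')$. Then $\omega^i/v$ is invariant, so it is an $ip$-form on $X$. Its $r$-th power is $\Omega^i/v^r$, and $v^r$ is a unit at $x$. Hence $\Theta_X(\omega^i/v)=B$ near $x$, contradicting the minimality of $r$.

\medskip
\emph{Step 2: the cover is dlt.} Let $B'=\Theta_{Y'}(\omega)$, which is the crepant pullback of $B_Y$. Let $P\subset Y$ be a prime divisor, with coefficient $b=1-j/(pm)$ in $B_Y$. From $\divi_Y\Omega=-rpB_Y$ we get
\[
\tfrac1r\operatorname{ord}_Pu\equiv-pb\equiv j/m\pmod{\Z}.
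\]
Thus the ramification index $e$ over $P$ is the denominator of $j/m$ in lowest terms. In particular $e\le m$, so the coefficient $1-ej/(pm)$ of $B'$ above $P$ is non-negative. Therefore $B'\ge0$.

Moreover $e=1$ if $b\in\{0,1\}$. Near the generic point of a stratum, $Y$ is smooth and $B_Y$ is reduced and snc, so $Y'\to Y$ is \'etale there by purity. Under a finite crepant pullback, log discrepancies are multiplied by ramification indices \cite[2.42]{Kol}. Hence $(Y',B')$ is lc, and its lc centres are the components of the preimages of the strata. It is snc at their generic points, so it is dlt.

\medskip
\emph{Step 3: residues.} By hypothesis, $(Y',B')$ has a minimal stratum $V$ over $x'$ with $\dim V\le1$. Since $\sigma$ fixes $x'$, the stratum $\sigma(V)$ is also minimal and lies over $x'$. Put $\theta=\Res_V\omega$. Theorem \ref{thm-link}(2), applied to $Y'\to X'$, gives $\phi\colon V\dashrightarrow\sigma(V)$ with $\phi^*\Res_{\sigma(V)}\omega=\theta$. As $V$ is a point or a smooth projective curve, $\psi=\phi^{-1}\circ\sigma|_V$ is an automorphism of $V$, and
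\[
\psi^*\theta=\sigma^*\Res_{\sigma(V)}\omega=\Res_V(\sigma^*\omega)=\zeta\theta .
\]

If $V$ is a point, then $\zeta=1$. Otherwise, by \eqref{eq-res}, the divisor $\Theta_V(\theta)$ is the klt boundary given by adjunction. Its coefficients lie in $\frac1p\Z\cap[0,1)$ and its degree is $-\deg K_V$. So $V$ is elliptic or rational. If $V$ is elliptic, then $\theta$ is the $p$-th power of a regular differential. Automorphisms multiply such a differential by $12$-th roots of unity, so $\zeta=1$. If $V$ is rational, then the support of $\Theta_V(\theta)$ has at least $3$ and at most $2p$ points, and $\psi$ permutes them. Hence $\psi^{(2p)!}$ is the identity and $\zeta^{(2p)!}=1$. In all cases $r$ divides $(2p)!$.
\end{proof}

\section{\bf Lifting Complements from the Minimal Lc Centre}

In the next proposition, $D$ may have negative coefficients and arbitrarily bad singularities. Only its restrictions to the strata over $Z$ matter.

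\begin{prop}\label{prop-lift}
Let $(X,B)$ be a non-klt log Fano pair with $B\in\Phi_p$ and minimal lc centre $Z$. Let $f\colon(Y,B_Y)\to X$ be a dlt model, and let $p\mid n$. Suppose that $D$ is a divisor on $Y$ such that
\begin{itemize}
\item $n(K_Y+B_Y+D)\sim0$,
\item $V\not\subset\Supp D$ and $D|_V\ge0$ for every stratum $V$ over $Z$, and
\item $(W,B_W+D|_W)$ is lc for one stratum $W$ over $Z$.
\end{itemize}
Then $K_X+B$ has an $n$-complement.
\end{prop}

\begin{proof}
Put $A=-(K_X+B)$. We first construct $R\ge0$ on $X$ with $n(K_X+B+R)\sim0$ and $(f^*R)|_W=D|_W$. We then show that $(X,B+R)$ is lc.

\medskip
\emph{Step 1: a resolution.} Take a log resolution $h\colon U\to Y$, put $\varphi=f\circ h$, and write
\[
K_U+S+\Delta=\varphi^*(K_X+B),
\]
where $S$ is the part with coefficient $1$ and $\Delta$ is the part with coefficients less than $1$. We choose $U$ so that $\varphi^{-1}(Z)$ is a divisor, $\varphi^{-1}(Z)\cup\Supp(S+\Delta)$ is snc, and some component of $S$ maps onto $W$. Let $T=\sum T_i$ be the sum of the components of $S$ which are mapped into $Z$. Then the following hold.

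(a) No lc centre of $(U,S-T)$ is mapped into $Z$. Such a centre would lie in a component of $\varphi^{-1}(Z)$. By the snc condition, this would be one of the components of $S-T$ cutting out the centre, contrary to the definition of $T$.

(b) Each $T_i$, and each component of $T_i\cap T_j$, is an lc centre of $(U,S+\Delta)$. By minimality of $Z$, it is mapped by $h$ onto a stratum over $Z$. So it is not contained in $\Supp h^*D$, and $(h^*D)|_{T_i}\ge0$.

\medskip
\emph{Step 2: construction of $R$.} Define
\[
L=nh^*D+n\Delta-\rddown{(n+1)\Delta}\ \sim\ -nK_U-nS-\rddown{(n+1)\Delta}.
\]
This is an integral divisor, and
\[
L-T\sim_\Q K_U+(S-T)+\{(n+1)\Delta\}+(n+1)\varphi^*A .
\]
The image of the connecting map $\varphi_*\OO_T(L)\to R^1\varphi_*\OO_U(L-T)$ is supported in $Z$. By (a) and Theorem \ref{thm-van}(1) it is zero, so the sequence
\[
0\to\varphi_*\OO_U(L-T)\to\varphi_*\OO_U(L)\to\varphi_*\OO_T(L)\to0
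\]
is exact. By Theorem \ref{thm-van}(2), the restriction map $H^0(U,\OO_U(L))\to H^0(T,\OO_T(L))$ is surjective.

For $\delta<1$ we have $n\delta-\rddown{(n+1)\delta}\ge-\delta>-1$. By (b) and the snc condition, the integral divisor $L|_{T_i}$ therefore has coefficients greater than $-1$, so it is effective. This means that the constant function $1$, viewed as a rational section of $\OO_U(L)$, restricts to a regular section on each $T_i$. These restrictions agree on $T_i\cap T_j$, because no component of $T_i\cap T_j$ lies in $\Supp L$. As $T$ is snc, they define a section of $\OO_T(L)$.

Lift this section to a rational function $u$ on $U$ with $L+\divi u\ge0$ and $u|_{T_i}=1$ for all $i$. Put
\[
R_U=h^*D+\tfrac1n\divi u,\qquad R=\varphi_*R_U .
\]
Then $nR_U\ge\rddown{(n+1)\Delta}-n\Delta$. Since $\varphi_*\Delta=\{B\}\in\Phi_p$, inequality \eqref{eq-round} gives $R\ge0$. Also $n(K_U+S+\Delta+R_U)\sim0$, so $n(K_X+B+R)\sim0$ and $R_U=\varphi^*R$. Finally, $R_U$ contains no $T_i$, and $R_U|_{T_i}=(h^*D)|_{T_i}$. As some $T_i$ maps onto $W$, we get $Z\not\subset\Supp R$ and $(f^*R)|_W=D|_W$.

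\medskip
\emph{Step 3: $(X,B+R)$ is lc.} By \ref{ss-adj}(2), the pair $(Y,B_Y+f^*R)$ is lc near $W$. Suppose that the lc threshold $t$ of $R$ with respect to $(X,B)$ is less than $1$. Since $-(K_X+B+tR)\sim_\Q(1-t)A$, the pair $(X,B+tR)$ is log Fano. It has $Z$ as an lc centre, and it has an lc centre inside $\Supp R$. So its minimal lc centre $Z'$ lies in $Z\cap\Supp R$, by Theorem \ref{thm-min}.

Take a dlt model of $(Y,B_Y+tf^*R)$, and a stratum on it which maps onto $W$. By Theorem \ref{thm-link}(1), this stratum contains one whose image in $X$ is $Z'$. The image of the latter in $Y$ is an lc centre of $(Y,B_Y+tf^*R)$ contained in $W\cap\Supp f^*R$. As $t<1$, the pair $(Y,B_Y+f^*R)$ is not lc along this centre. This is a contradiction.
\end{proof}

\section{\bf Complements for Klt Surfaces}

When the dlt model is a plt threefold, we need a complement on one klt surface. The following statement is known, and we include its short deduction from the results above. The computation of the coefficients follows \cite[Proposition 6.3]{Bir}; compare also \cite[Section 8]{Xu}.

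\begin{prop}\label{prop-surface}
There is a bounded $n$ such that $K_W+B_W$ has an $n$-complement whenever
\begin{itemize}
\item $(W,B_W)$ is a projective klt surface with $B_W\in\Phi_p$, and
\item $-(K_W+B_W)$ is semiample.
\end{itemize}
\end{prop}

\begin{proof}
Let $g\colon W\to C$ be the contraction defined by $-(K_W+B_W)$. If $C$ is a point, apply Theorem \ref{thm-cy}. Otherwise choose $0\le G\sim_\Q-(K_W+B_W)$ with $(W,B_W+G)$ klt. If $C$ is a surface, or if $C$ is a curve and $B_W$ has a horizontal component, then $B_W+G$ is big. So $W$ is of Fano type and Theorem \ref{thm-birkar} applies.

In the remaining case $C$ is a curve and $B_W$ is vertical. The general fibre has genus one, and we use \eqref{eq-kodaira}. Fix $z\in C$ and a component $F$ of $g^*z$, with multiplicity $l$ in $g^*z$ and coefficient $1-j/(pm)$ in $B_W$. By \eqref{eq-kodaira}, the divisor $12(B_W+t_zg^*z)$ is integral over a neighbourhood of $z$. Since $12\mid p$, the coefficient of $F$ in $B_W+t_zg^*z$ is $1-i/p$ for an integer $i\ge0$. Therefore
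\[
0<t_z=\frac{j-im}{pml},
\]
which shows that $B_C\in\Phi_p$ and that $(C,B_C)$ is klt.

As $\deg(K_C+B_C+\frac1{12}J)<0$, we have $C\cong\PP^1$. Replace $J$ by a linearly equivalent reduced divisor disjoint from $B_C$. Then $(C,B_C+\frac1{12}J)$ is a klt log Fano curve with coefficients in $\Phi_p$. By Theorem \ref{thm-birkar} it has an $n$-complement $K_C+B_C+\frac1{12}J+R_C$, with $n$ bounded and $12\mid n$. The coefficient of each $z$ in $R_C$ is at most $t_z$, so $(W,B_W+g^*R_C)$ is lc. By \eqref{eq-kodaira}, $n(K_W+B_W+g^*R_C)\sim0$.
\end{proof}

\section{\bf Complements for Log Fano Varieties}

We now prove Theorems \ref{thm-low} and \ref{thm-main}, in both cases for all $B\in\Phi_p$.

\begin{proof}[Proof of Theorem \ref{thm-low}]
Let $Z$ be the minimal lc centre of $(X,B)$, and let $f\colon(Y,B_Y)\to X$ be a dlt model with a stratum of dimension at most $1$. By Theorem \ref{thm-link}(1), this stratum contains a stratum over $Z$. Since $Z$ is minimal, any smaller stratum again lies over $Z$. So there is a minimal stratum $W$ over $Z$ with $\dim W\le1$.

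\medskip
\emph{Step 0: $Z$ is a point.} By Proposition \ref{prop-index} there is a $q$-form $\omega$ with $\Theta_X(\omega)=B$ near $Z$. The divisor $D=\Theta_Y(\omega)-B_Y$ is zero near $f^{-1}(Z)$, so Proposition \ref{prop-lift} gives a $q$-complement.

From now on $Z$ is a curve. Then $g=f|_W\colon W\to Z$ is a finite morphism of smooth projective curves.

\medskip
\emph{Step 1: a generator along $Z$.} Let $H$ be a general member of a very ample linear system on $X$, and let $x\in H\cap Z$. By Bertini's theorem, $(Y,B_Y+f^*H)$ is a dlt model of $(X,B+H)$, and the points of $g^{-1}(x)$ are strata of it. By Proposition \ref{prop-index}, $q(K_X+B+H)$ is Cartier near $x$, and hence so is $q(K_X+B)$. Choose a $q$-form $\omega$ on $X$ such that the support of
\[
D_0=\Theta_X(\omega)-B
\]
does not contain $Z$. Put $\theta=\Res_W\omega$.

\medskip
\emph{Step 2: $\theta$ descends to $Z$.} Write $\theta=c\cdot g^*\theta_0$, with $\theta_0$ a $q$-form on $Z$ and $c\in k(W)$. Choose $H$ and $x$ again, now general with respect to $\omega$ and $\theta_0$, and let $s$ be a local equation of $H$ at $x$. Then $s|_Z$ is a local parameter, $g$ is \'etale over $x$, and $\theta_0$ has no zero or pole at $x$. Moreover $\Theta_X(\omega/s^q)=B+H$ near $x$. For $w\in g^{-1}(x)$ we have
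\[
\Res_w(\omega/s^q)=\Res_w(\theta/s^q)=c(w)\,\Res_x(\theta_0/s^q).
\]
By Theorem \ref{thm-link}(2), applied over a neighbourhood of $x$, the left side does not depend on $w$. Thus $c$ is constant on the general fibres of $g$, and so $c\in k(Z)$. Hence $\theta=g^*\theta_Z$ for a $q$-form $\theta_Z$ on $Z$.

\medskip
\emph{Step 3: a complement on $Z$.} Define $B_Z=\Theta_Z(\theta_Z)-D_0|_Z$. By \eqref{eq-res},
\[
B_W=\Theta_W(g^*\theta_Z)-g^*(D_0|_Z),
\]
so $B_W$ is the crepant pullback of $B_Z$. Explicitly, if $g$ has ramification index $e$ at $w$, then the coefficients satisfy $1-b_w=e(1-b_{g(w)})$. The pair $(W,B_W)$ is klt and $B_W\in\Phi_p$ by \ref{ss-adj}(1). It follows that $B_Z\in\Phi_p$ and that $(Z,B_Z)$ is klt. Furthermore
\[
-q(K_Z+B_Z)\sim qD_0|_Z ,
\]
and $D_0\sim_\Q-(K_X+B)$ is ample. So $(Z,B_Z)$ is a klt log Fano curve. By Theorem \ref{thm-birkar} in dimension one, it has an $n$-complement $K_Z+B_Z+R_Z$, with $n$ bounded and $q\mid n$.

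\medskip
\emph{Step 4: lifting.} We have $n(R_Z-D_0|_Z)=\divi v$ for some $v\in k(Z)$. Extend $v$ to a rational function $\tilde v$ on $X$ which is a unit at the generic point of $Z$, and put
\[
D=f^*\big(D_0+\tfrac1n\divi\tilde v\big).
\]
Then $n(K_Y+B_Y+D)\sim0$. No stratum over $Z$ lies in $\Supp D$, and the restriction of $D$ to such a stratum is the pullback of $R_Z\ge0$. The pair $(W,B_W+D|_W)$ is the crepant pullback of $(Z,B_Z+R_Z)$, so it is lc. Proposition \ref{prop-lift} gives an $n$-complement of $K_X+B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $(X,B)$ be log Fano with $\dim X\le3$ and $B\in\Phi_p$. If it is klt, apply Theorem \ref{thm-birkar}. Otherwise let $f\colon(Y,B_Y)\to X$ be a dlt model. If some stratum has dimension at most $1$, apply Theorem \ref{thm-low}.

In the remaining case $\dim X=3$ and every stratum is a surface, so the components of $\rddown{B_Y}$ are disjoint. Since $-(K_Y+B_Y)$ is nef and big, $\rddown{B_Y}$ is connected \cite[Theorem 17.4]{FA}. Hence there is exactly one stratum $W$. The surface $(W,B_W)$ is klt, $B_W\in\Phi_p$, and $-(K_W+B_W)$ is semiample, being the pullback of an ample divisor. By Proposition \ref{prop-surface} it has an $n$-complement $K_W+B_W+R_W$, with $n$ bounded and $p\mid n$.

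Write $B_W+R_W=\Theta_W(\theta)$ for an $n$-form $\theta$ on $W$. The residue map is surjective at the generic point of $W$, so $\theta=\Res_W\omega$ for an $n$-form $\omega$ on $Y$ with a pole of order $n$ along $W$. Put $D=\Theta_Y(\omega)-B_Y$. Then $n(K_Y+B_Y+D)\sim0$, and $D|_W=R_W$ by \eqref{eq-res}. Proposition \ref{prop-lift} gives an $n$-complement of $K_X+B$.

A common multiple of the integers found in these cases depends only on $p$, and hence only on $\mathfrak R$.
\end{proof}

\end{document}
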